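\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\title{Fast Algorithms for Weighted Linear Matroid Parity\\ and Exact Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the weighted linear matroid parity problem: given $m$ pairs of vectors in $\F^n$, each pair with an integer weight between $0$ and $W$, find a lightest set of pairs whose vectors form a basis. The best bounds known to us are $\Ot(Wmn^{\omega})$, by Cheung, Lau and Leung, and $O(mn^3)$, by Iwata and Kobayashi, where $\omega$ is the exponent of matrix multiplication. We give a randomized algorithm that runs in $\Ot(mn^{\omega-1}+Wn^{\omega})$ time. If one vector of each pair has $O(1)$ nonzero entries, the first term drops to the size of the input. Up to logarithmic factors, this is the time of the standard determinant method, which yields only the optimal value.

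The same algorithm finds a basis of any prescribed weight. In particular, it constructs a perfect matching with exactly $K$ red edges in an $n$-vertex graph in $\Ot(n^{\omega})$ time, and it solves weighted graphic matroid parity in $\Ot(m+Wn^{\omega})$ time. For the unweighted problem, we also give an algorithm in which $n^\omega$ is replaced by $\rho^{\omega}$, where $\rho$ is the size of an optimal solution.
\end{abstract}

\section{Introduction}

Linear matroid parity generalizes both matching in graphs and the intersection of two linear matroids. It is used to pack paths between terminals, to embed graphs with maximum genus, to analyze electrical networks, and to approximate Steiner trees and maximum planar subgraphs. See \cite{Lovasz80,CLL,IK} for these and other applications. In many of them the pairs carry weights.

When the weights are integers between $0$ and $W$, the optimal \emph{value} is easy to obtain. A single determinant of a polynomial matrix, computed in $\Ot(Wn^\omega)$ time, reveals the weights of all solutions. Finding an optimal \emph{solution} has been more expensive. Cygan, Gabow and Sankowski~\cite{CGS} closed this gap for minimum weight perfect matching by recovering the blossoms of a dual solution. To our knowledge, the gap has remained open for linear matroid parity, and also for perfect matchings of a prescribed weight. We close it for both.

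Our starting point is the approach of Dhar, Natarajan and Rathod~\cite{DNR} to minimum cycle bases and homology bases. They list many candidate cycles, observe that the list is sparse and has low rank, and read the greedy choice off its rank profile. They thus pay for the long list only through its nonzero entries, and for matrix multiplication only in the dimension of the answer. We seek a greedy algorithm for matroid parity whose cost splits in the same way.

There are two obstacles. First, the feasible sets do not form a matroid. A greedy algorithm must therefore ask whether a choice \emph{extends} to a solution of the right weight, and this is not a rank profile computation. Second, the answer is one coefficient of a polynomial derived from the inverse of a polynomial matrix. That inverse has up to $Wn^3$ coefficients, so we cannot write it down.

\paragraph{Outline and Contributions}
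Section~\ref{sec:back} reviews earlier work and the matrix algorithms that we use as black boxes. Section~\ref{sec:struct} expresses the extension test through Pfaffians and inverses; this part is essentially classical.

In Section~\ref{sec:scan}, we run the greedy algorithm on a list of $O(n)$ pairs in $\Ot(Wn^\omega)$ time (Algorithm~\ref{alg:scan}). The main point is to store the part of the inverse seen by $k$ pairs as a matrix fraction with $O(Wnk)$ coefficients, and to update this fraction by kernel computations. In Section~\ref{sec:all}, we test all $m$ pairs against the current choice, paying for each pair only through its nonzero entries (Algorithm~\ref{alg:all}). In Section~\ref{sec:main}, we alternate the two procedures for $O(\log m)$ rounds and obtain our main result, Theorem~\ref{thm:main}. Corollary~\ref{cor:apps} applies it to exact matching, graphic matroid parity and matroid intersection. Section~\ref{sec:rank} gives an output-sensitive algorithm for the unweighted problem, and Section~\ref{sec:compare} compares the running times with earlier ones.

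Several ingredients come from earlier work. Testing extendability through an inverse is due to Rabin and Vazirani~\cite{RV}, and batching the updates of that inverse is due to Mucha and Sankowski~\cite{MS} and Harvey~\cite{Harvey09}. The block diagonalization in Section~\ref{sec:all} is that of \cite{JV,ZLS15}. Running a computation backwards to test all edges at once appears in \cite{CGS}. The sampling in Section~\ref{sec:main} is the sample-and-prune argument of Kumar et al.~\cite{KMVV}, which is related to Clarkson's algorithm~\cite{Clarkson}.

\section{Background and Preliminaries}\label{sec:back}

Throughout, $\F$ is a finite field and time is measured in field operations. We fix any $\omega>2$ for which $n\times n$ matrices have a bilinear multiplication algorithm of cost $O(n^\omega)$. By the recent preprints \cite{OpenAI,ABZ}, any $\omega>9/4$ will do, but our proofs do not depend on this. The notation $\Ot(\cdot)$ hides factors polylogarithmic in $m$, $n$, $W$ and $|\F|$.

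\subsection{Matroid parity}

An instance consists of $m$ pairs $(b_j,c_j)$ of nonzero vectors in $\F^n$, with weights $w_j\in\{0,\dots,W\}$, where $W\ge1$. We identify a pair with its index $j$. For a set or list $J$ of pairs, $V_J$ is the $n\times 2|J|$ matrix with columns $b_j,c_j$ for $j\in J$, and $w(J)=\sum_{j\in J}w_j$. The set $J$ is \emph{independent} if $V_J$ has full column rank. It is a \emph{parity base} if $V_J$ is square and nonsingular. When we look for a parity base, we assume that $n$ is even and $m\geq n/2$.

Let $\nnz(\cdot)$ be the number of nonzero entries. We measure the sparsity of an instance by
\[
\sigma=\sum_{j=1}^m \nnz(b_j)\nnz(c_j),
\qquad
\kappa=\sum_{j=1}^m\min\{\nnz(b_j)\nnz(c_j),\,n^{\omega-1}\}.
\]
Thus $\kappa\le\min\{\sigma,\,mn^{\omega-1}\}$, and the input has at most $2\kappa$ nonzero entries. If one vector of each pair has $O(1)$ nonzero entries, then $\sigma$ and $\kappa$ are proportional to the input size.

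Lov\'asz gave a randomized algorithm~\cite{Lovasz79} and the first deterministic polynomial time algorithm~\cite{Lovasz80} for finding a largest independent set. Gabow and Stallmann~\cite{GS86} reduced the time to $O(mn^\omega)$. Randomized algorithms with time $O(mn^{\omega-1})$ were given by Harvey~\cite{Harvey09} for matroid intersection and by Cheung, Lau and Leung~\cite{CLL} for parity. More recently, Terao~\cite{Terao} gave faster approximation algorithms for linear matroid intersection.

For the weighted problem, Camerini, Galbiati and Maffioli~\cite{CGM} gave a randomized pseudopolynomial algorithm that also handles prescribed weights. Cheung, Lau and Leung~\cite{CLL} found an optimal solution in $\Ot(Wmn^\omega)$ time. Iwata and Kobayashi~\cite{IK} gave a deterministic algorithm with $O(mn^3)$ arithmetic operations for arbitrary weights.

The \emph{exact matching} problem~\cite{PY} asks for a perfect matching with exactly $K$ red edges in a graph whose edges are red or blue. It has a randomized polynomial time algorithm~\cite{MVV}. Sato and Yamaguchi~\cite{SY} decide it in $O(n^\omega)$ time. Turning such a test into a matching by self-reduction costs a further factor of about $n$.

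\subsection{Matrix operations}

The \emph{row rank profile} of a matrix is the lexicographically first set of row indices whose rows form a basis of the row space. The following theorem is the main tool of \cite{DNR}.

\begin{theorem}[Storjohann and Yang~\cite{SYang}]\label{thm:profile}
The row rank profile of a matrix $A$ of rank $r$ can be computed in $\Ot(\nnz(A)+r^\omega)$ time, with success probability at least $1/2$.
\end{theorem}

We now turn to matrices over $\F[t]$. We write $[t^h]g$ for the coefficient of $t^h$ in the Laurent expansion of $g\in\F(t)$ at $t=0$, and apply this entrywise to matrices. A \emph{shift} is a vector $s$ of nonnegative integers, and $|s|$ is the sum of its entries. A matrix is \emph{$s$-bounded} if its $i$-th column has degree at most $s_i$ for every $i$. The \emph{$s$-degree} of a column vector $u$ is $\max_i(\deg u_i+s_i)$. If $E$ is $s$-bounded and the columns of $U$ have $s$-degrees $s'$, then $EU$ is $s'$-bounded.

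\begin{theorem}[Zhou, Labahn and Storjohann~\cite{ZLS12}; see also \cite{LNZ}]\label{thm:kernel}
Let $C\in\F[t]^{k'\times k}$ be $s$-bounded and of full row rank, with $k'=\Theta(k)$. Let $\Delta\ge\max\{|s|,k\}$. In $\Ot(k^{\omega-1}\Delta)$ time, one can compute a polynomial matrix $U$ whose columns form a basis of the right kernel of $C$ and whose $s$-degrees $s'$ satisfy $|s'|\le|s|$.
\end{theorem}

\begin{theorem}[Labahn, Neiger and Zhou~\cite{LNZ}]\label{thm:det}
The determinant of a nonsingular $n\times n$ matrix of degree at most $W$ can be computed in $\Ot(Wn^\omega)$ time.
\end{theorem}

A \emph{linear program of length $\ell$} here means a straight-line sequence of $\ell$ additions and multiplications by constants. If such a program computes a linear form, then running it backwards yields all coefficients of that form in $O(\ell)$ operations. This is the transposition principle~\cite[Chapter~13]{BCS}.

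The next lemma is also from \cite{ZLS12}. We include its proof because we need the last assertion.

\begin{lemma}\label{lem:product}
Let $E$ and $U$ have $O(k)$ rows and columns. Suppose that $E$ is $s$-bounded, the columns of $U$ have $s$-degrees $s'$, and $\Delta\geq\max\{|s|,|s'|,k\}$. Then $EU$ can be computed in $\Ot(k^{\omega-1}\Delta)$ time. For fixed $U$ and $s$, the computation is a linear program in the coefficients of $E$.
\end{lemma}

\begin{proof}
Let $\delta=\lceil\Delta/k\rceil$. Place each index of $s$ or $s'$ in class $0$ if its entry is at most $\delta$, and in class $i\ge1$ if its entry lies in $(2^{i-1}\delta,2^i\delta]$. There are $O(\log (2k))$ classes, and class $i$ has $O(k/2^i)$ members.

Consider the block of $U$ with rows in class $i$ and columns in class $i'$. It is zero if $i'<i$. Otherwise its degree is at most $2^{i'}\delta$, and we cut each of its columns into $2^{i'-i}$ columns of degree at most $2^i\delta$. The result has $O(k/2^i)$ rows and columns. Multiplying it by the corresponding columns of $E$ takes $O(2^i)$ square products of order $O(k/2^i)$ and degree at most $2^i\delta$. With fast polynomial multiplication~\cite{CK}, these cost
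\[
\Ot\bigl(2^i\cdot(k/2^i)^\omega\cdot2^i\delta\bigr)\le\Ot(k^\omega\delta).
\]
Summing over $i$ and $i'$ gives the time bound. All products are computed by bilinear algorithms, and the classes depend only on $s$ and $s'$. This gives linearity in $E$.
\end{proof}

\subsection{Pfaffians}

A square matrix is \emph{alternating} if it is skew-symmetric with zero diagonal. The inverse of a nonsingular alternating matrix is alternating. An alternating matrix $Y$ of even order has a Pfaffian, which satisfies $(\Pf Y)^2=\det Y$. The following expansion underlies the algorithm of Lov\'asz~\cite{Lovasz79}.

\begin{theorem}\label{thm:lovasz}
For any pairs $(b_j,c_j)$ in dimension $n$, with $n$ even, and any scalars $y_j$,
\[
\Pf\Bigl(\sum_j y_j(b_jc_j\T-c_jb_j\T)\Bigr)=\sum_{|J|=n/2}\det(V_J)\prod_{j\in J}y_j .
\]
\end{theorem}

Indeed, in characteristic zero both sides are the coefficient of the volume form in the exterior power $(\sum_jy_j\,b_j\wedge c_j)^{n/2}/(n/2)!$. The identity has integer coefficients, so it holds over every field.

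\section{Parity bases, Pfaffians and inverses}\label{sec:struct}

We first describe the test that takes the place of linear independence in the greedy algorithm.

\begin{notation}\label{not:main}
Fix a target weight $K$. A set $S$ of pairs is \emph{extendable} if it is contained in a parity base of weight $K$. With indeterminates $x_1,\dots,x_m$, let
\[
F_S(x,t)=\sum_{J\supseteq S,\ |J|=n/2}\det(V_J)\prod_{j\in J\setminus S}x_jt^{w_j},
\qquad
\gamma_S(x)=[t^{K-w(S)}]F_S .
\]
Fix a point $\xi\in\F^m$ and put $f_S(t)=F_S(\xi,t)$. We say that $S$ \emph{passes} if $\gamma_S(\xi)\ne0$. Finally, let
\[
Y=\sum_{j=1}^m\xi_jt^{w_j}(b_jc_j\T-c_jb_j\T),
\qquad
Z_S=\begin{bmatrix}Y&V_S\\-V_S\T&0\end{bmatrix}.
\]
When $Z_S$ is nonsingular, $N_S$ denotes the leading $n\times n$ block of $Z_S^{-1}$. In particular, $N_\emptyset=Y^{-1}$.
\end{notation}

Distinct sets $J$ contribute distinct monomials to $F_S$. Hence $S$ is extendable if and only if $\gamma_S$ is a nonzero polynomial, and its degree is at most $n/2$. A set that passes is always extendable.

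\begin{lemma}\label{lem:border}
We have $\det Z_S=f_S^2$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_{2|S|}$ be the columns of $V_S$, and let $g_1,\dots,g_{2|S|}$ be the unit vectors of the new coordinates. Then $Z_S$ is the matrix of Theorem~\ref{thm:lovasz} for the old pairs, with scalars $\xi_jt^{w_j}$, together with the new pairs $(v_i,g_i)$, with scalars $1$. Only the pair $(v_i,g_i)$ is nonzero in coordinate $g_i$. So every nonzero term of the expansion uses all new pairs and a set $J'$ of $n/2-|S|$ old pairs. Its determinant is $\pm\det[V_S\ V_{J'}]$, with a sign independent of $J'$, and it vanishes if $J'$ meets $S$. Therefore $\Pf Z_S=\pm f_S$.
\end{proof}

\begin{theorem}\label{thm:schur}
Let $S$ and $I$ be disjoint sets of pairs with $f_S\ne0$. Then
\begin{equation}\label{eq:det}
f_{S\cup I}^2=f_S^2\,\det(V_I\T N_SV_I).
\end{equation}
If also $f_{S\cup I}\ne0$, then
\begin{equation}\label{eq:update}
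N_{S\cup I}=N_S-N_SV_I\,(V_I\T N_SV_I)^{-1}\,V_I\T N_S .
\end{equation}
\end{theorem}

\begin{proof}
Let $\bar V$ be $V_I$ padded with $2|S|$ zero rows. Then
$Z_{S\cup I}=\left[\begin{smallmatrix}Z_S&\bar V\\-\bar V\T&0\end{smallmatrix}\right]$.
The Schur complement of $Z_S$ in this matrix is $\bar V\T Z_S^{-1}\bar V=V_I\T N_SV_I$. Taking determinants and applying Lemma~\ref{lem:border} gives \eqref{eq:det}. By block inversion, the leading block of $Z_{S\cup I}^{-1}$ is $Z_S^{-1}-Z_S^{-1}\bar V(V_I\T N_SV_I)^{-1}\bar V\T Z_S^{-1}$. Its first $n$ rows and columns give \eqref{eq:update}.
\end{proof}

\begin{corollary}\label{cor:test}
If $f_S\neq0$ and $j\notin S$, then $f_{S\cup\{j\}}=\pm f_S\cdot b_j\T N_Sc_j$.
\end{corollary}

\begin{proof}
The matrix $N_S$ is alternating. So $V_{\{j\}}\T N_SV_{\{j\}}$ has determinant $(b_j\T N_Sc_j)^2$, and \eqref{eq:det} applies.
\end{proof}

We only ask whether coefficients vanish. It is therefore enough to know each $f_S$ up to a nonzero factor in $\F$, and this is what computing $f_S$ means below.

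\section{An algorithm for scanning a short list of pairs}\label{sec:scan}

Assume that $\emptyset$ passes and that $Y$ and $f_\emptyset$ are known. To \emph{scan} a list of distinct pairs means to start with $S=\emptyset$, take the pairs in order, and add $j$ to $S$ whenever $S\cup\{j\}$ passes. In this section we scan a list of at most $3n/2$ pairs in $\Ot(Wn^\omega)$ time.

While working on a sublist $L$, we need only the matrix $V_L\T N_SV_L$. We store it as a fraction. Put $\Delta=4nW$. Suppose that $f_S\ne0$ and that $L$ consists of $k$ pairs outside $S$. A \emph{tableau for $(S,L)$} is a triple $(D,M,s)$ in which $D$ and $M$ are $s$-bounded polynomial matrices of order $2k$, the matrix $D$ is nonsingular, and
\[
MD^{-1}=V_L\T N_SV_L,\qquad |s|\le\Delta .
\]
The bound $\Delta$ does not depend on $k$, so the average degree may grow as the list shrinks. The rows of $D$ and $M$ correspond to the vectors in $L$. For $X\subseteq L$, we write $D_X$ and $M_X$ for the rows belonging to the pairs in $X$.

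\begin{lemma}\label{lem:init}
If $|L|\le3n/2$, then a tableau for $(\emptyset,L)$ can be computed in $\Ot(Wn^\omega)$ time.
\end{lemma}

\begin{proof}
The matrix $[\,Y\ \ {-V_L}\,]$ has full row rank and at most $4n$ columns. Apply Theorem~\ref{thm:kernel} with all entries of the shift equal to $W$. We get a kernel basis $\left[\begin{smallmatrix}U\\D\end{smallmatrix}\right]$ with $2|L|$ columns and shifted degrees $s$, where $|s|\le\Delta$ and $YU=V_LD$. If $Du=0$, then $YUu=0$, so $Uu=0$ and hence $u=0$. Thus $D$ is nonsingular. Compute $M=V_L\T U$ by Lemma~\ref{lem:product}. Both $D$ and $M$ are $s$-bounded, and $MD^{-1}=V_L\T Y^{-1}V_L$.
\end{proof}

The next lemma accepts some pairs and discards others with a single kernel computation.

\begin{lemma}\label{lem:restrict}
Let $(D,M,s)$ be a tableau for $(S,L)$, where $2\le k=|L|\le 3n/2$. Let $L$ be partitioned into $L'$, $I$ and $X$, where $\lfloor k/2\rfloor\le|L'|\le\lceil k/2\rceil$ and $f_{S\cup I}\ne0$. Then a tableau for $(S\cup I,L')$ can be computed in $\Ot(k^{\omega-1}\Delta)$ time.
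\end{lemma}

\begin{proof}
Let $R=MD^{-1}$ and $C=\left[\begin{smallmatrix}D_X\\M_I\end{smallmatrix}\right]$. For $u\in\F(t)^{2k}$ put $z=Du$. This is an invertible change of variables, and $Mu=Rz$. The equation $Cu=0$ becomes
\[
z_X=0,\qquad R_{I,I}\,z_I+R_{I,L'}\,z_{L'}=0 .
\]
By \eqref{eq:det}, the block $R_{I,I}$ is nonsingular. Hence $u\mapsto z_{L'}=D_{L'}u$ is a bijection from the kernel of $C$ onto $\F(t)^{2|L'|}$. In particular, $C$ has full row rank. For $u$ in this kernel, \eqref{eq:update} gives
\[
M_{L'}u=\bigl(R_{L',L'}-R_{L',I}R_{I,I}^{-1}R_{I,L'}\bigr)z_{L'}
=V_{L'}\T N_{S\cup I}V_{L'}\,D_{L'}u .
\]

The matrix $C$ is $s$-bounded. Theorem~\ref{thm:kernel} therefore gives a kernel basis $U$ with $s$-degrees $s'$, where $|s'|\le|s|\le\Delta$. Compute $D'=D_{L'}U$ and $M'=M_{L'}U$ by Lemma~\ref{lem:product}. Both are $s'$-bounded. The bijection shows that $D'$ is nonsingular, and the last display shows that $M'=V_{L'}\T N_{S\cup I}V_{L'}D'$. So $(D',M',s')$ is the required tableau.
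\end{proof}

Let \textsc{Restrict}$(\mathcal T,L',I)$ denote the tableau that Lemma~\ref{lem:restrict} produces from $\mathcal T$. In Algorithm~\ref{alg:scan}, the variables $S$ and $f$ are global.

\begin{algorithm}[ht]
\caption{Scanning a list $L_0$ of at most $3n/2$ distinct pairs}\label{alg:scan}
\begin{algorithmic}[1]
\State $S\gets\emptyset$; \ $f\gets f_\emptyset$.
\State Compute a tableau $\mathcal T_0$ for $(\emptyset,L_0)$ by Lemma~\ref{lem:init}, and call \Call{Visit}{$L_0,\mathcal T_0$}.
\State \Return $S$, in order of acceptance, and $f$.
\Statex
\Procedure{Visit}{$L,\mathcal T$} \Comment{$\mathcal T=(D,M,s)$}
\If{$L$ is a single pair $j$}
  \State $r\gets$ the $(1,2)$ entry of $MD^{-1}$.
  \If{$[t^{K-w(S)-w_j}](fr)\ne0$}
    \State $S\gets S\cup\{j\}$; \ $f\gets fr$.
  \EndIf
\Else
  \State Split $L$ into its first half $L_1$ and its second half $L_2$.
  \State \Call{Visit}{$L_1$, \textsc{Restrict}$(\mathcal T,L_1,\emptyset)$}.
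  \State \Call{Visit}{$L_2$, \textsc{Restrict}$(\mathcal T,L_2,S\cap L_1)$}.
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:scan}
Algorithm~\ref{alg:scan} scans $L_0$, and computes $f_S$ for the resulting set $S$, in $\Ot(Wn^\omega)$ time.
\end{theorem}

\begin{proof}
We claim that $S$ always passes, that $f$ is a nonzero constant multiple of $f_S$, and that on entry to \textsc{Visit} the argument $\mathcal T$ is a tableau for $(S,L)$. This holds at the first call.

At a leaf, $r=b_j\T N_Sc_j$. By Corollary~\ref{cor:test}, $fr$ is a nonzero constant multiple of $f_{S\cup\{j\}}$. So $j$ is accepted exactly when $S\cup\{j\}$ passes, and the claim is preserved. At an internal node, the first recursive call receives a correct tableau by Lemma~\ref{lem:restrict} with $I=\emptyset$. When that call returns, $S$ has grown by $I=S\cap L_1$ and still passes, so $f_S\neq0$. Lemma~\ref{lem:restrict} then shows that the second call also receives a correct tableau. The leaves are visited in list order, so the algorithm scans $L_0$.

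A leaf performs $O(1)$ multiplications and one exact division of polynomials of degree $O(\Delta)$. The leaves cost $\Ot(n\Delta)$ in total. A level of the recursion with lists of length about $k$ has $O(n/k)$ nodes, so it costs $\Ot(nk^{\omega-2}\Delta)\le\Ot(n^{\omega-1}\Delta)$. There are $O(\log n)$ levels, and $\Delta=4nW$.
\end{proof}

\section{An algorithm for testing all pairs at once}\label{sec:all}

Scanning all $m$ pairs in groups of $n$ would cost $\Ot(Wmn^{\omega-1})$, however sparse they are. For a \emph{fixed} set $S$, sparsity does help. By Corollary~\ref{cor:test}, the tests of all pairs involve only $W+1$ consecutive coefficients of the matrix $f_SN_S$. We compute these coefficients without forming the inverse.

\begin{lemma}\label{lem:slice}
Let $Z\in\F[t]^{a\times a}$ be nonsingular and of degree at most $W$. Let $f\in\F[t]$ have degree at most $aW$, and let $0\le h\le aW$. The matrices $[t^{h-w}](fZ^{-1})$ for $0\le w\le W$ can be computed in $\Ot(Wa^\omega)$ time in total.
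\end{lemma}

\begin{proof}
Consider the linear form
\[
\lambda(E)=[t^h]\bigl(f\cdot\tr(EZ^{-1})\bigr)
\]
on $a\times a$ matrices $E$ of degree at most $W$. Its value at $E=t^we_ve_u\T$ is the $(u,v)$ entry of $[t^{h-w}](fZ^{-1})$. So we want the coefficients of $\lambda$. By the transposition principle, it suffices to construct a linear program for $\lambda$ in $\Ot(Wa^\omega)$ time.

We construct it recursively. A node holds a known nonsingular matrix $Z'$ and a matrix $E'$ whose coefficients have been computed by a linear program from those of $E$. Both have order $k$, and both are $s$-bounded for a shift with $|s|\le aW$. The node must produce $[t^h](f\cdot\tr(E'Z'^{-1}))$. The root holds $Z$ and $E$, with all entries of $s$ equal to $W$.

Suppose that $k\ge2$. Split the rows of $Z'$ into halves $Z_1,Z_2$, and those of $E'$ into the corresponding halves $E_1,E_2$. By Theorem~\ref{thm:kernel}, compute a kernel basis $U_1$ of $Z_2$ and a kernel basis $U_2$ of $Z_1$. The two kernels intersect trivially, so $U=[\,U_1\ U_2\,]$ is nonsingular. The matrix $Z'U$ is block diagonal with blocks $Z_1U_1$ and $Z_2U_2$. Since $E'Z'^{-1}=(E'U)(Z'U)^{-1}$, we get
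\[
\tr(E'Z'^{-1})=\sum_{i=1}^2\tr\bigl(E_iU_i\,(Z_iU_i)^{-1}\bigr).
\]
The $i$-th child holds $Z_iU_i$ and $E_iU_i$. These are bounded by the $s$-degrees of $U_i$, whose sum is at most $|s|$. By Theorem~\ref{thm:kernel} and Lemma~\ref{lem:product}, the node costs $\Ot(k^{\omega-1}aW)$. Only the products $E_iU_i$ depend on $E$, and they are computed by linear programs.

If $k=1$, then $Z'$ and $E'$ are polynomials of degree at most $aW$. Expand $f/Z'$ from the term $t^{-aW}$ to the term $t^h$, in $\Ot(aW)$ time. The required coefficient is a linear form in the coefficients of $E'$, and its coefficients appear in this expansion.

A level with nodes of order about $k$ costs $\Ot((a/k)\,k^{\omega-1}aW)\le\Ot(Wa^\omega)$, and there are $O(\log a)$ levels.
\end{proof}

\begin{algorithm}[ht]
\caption{Testing all pairs against a passing set $S$, given $f_S$}\label{alg:all}
\begin{algorithmic}[1]
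\State Assemble $Z_S$ and let $h=K-w(S)$.
\State For $0\le w\le W$, compute the leading $n\times n$ block $G_w$ of $[t^{h-w}](f_SZ_S^{-1})$ by Lemma~\ref{lem:slice}.
\State \Return $\{j\notin S: b_j\T G_{w_j}c_j\ne0\}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:all}
Algorithm~\ref{alg:all} returns the pairs $j\notin S$ for which $S\cup\{j\}$ passes. It runs in $\Ot(\kappa+Wn^\omega)$ time.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:test}, $b_j\T G_{w_j}c_j$ is a nonzero constant multiple of $\gamma_{S\cup\{j\}}(\xi)$. This proves correctness.

The order of $Z_S$ lies between $n$ and $2n$. Since $S$ is extendable, $0\le h\le nW/2$, and also $\deg f_S\le nW/2$. So Line~2 takes $\Ot(Wn^\omega)$ time.

In Line~3, a pair with $\nnz(b_j)\nnz(c_j)\le n^{\omega-1}$ is tested directly, in $O(\nnz(b_j)\nnz(c_j))$ time. Group the other pairs by weight, and let $m_w$ of them have weight $w$. Their vectors $G_wc_j$ come from $\lceil m_w/n\rceil$ products of $n\times n$ matrices, and each test then takes $O(n)$ time. These pairs cost $O(\sum_w(m_wn^{\omega-1}+n^\omega))=O(\kappa+Wn^\omega)$ in total.
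\end{proof}

\section{Algorithms for weighted matroid parity}\label{sec:main}

We now combine the two procedures. Each round finds the pairs that can still be added, and scans a random sample of them. We will show that the number of such pairs then drops by half.

We assume that $|\F|\ge16n^2mW$. Otherwise we pass to an extension field, which preserves linear independence and costs a polylogarithmic factor. Put
\[
q=(n+4)\lceil\log_2(m+1)\rceil .
\]

\begin{algorithm}[ht]
\caption{Finding a parity base of weight $K$}\label{alg:main}
\begin{algorithmic}[1]
\State Choose $\xi\in\F^m$ uniformly at random and assemble $Y$.
\State Evaluate $Y$ at a random $t\in\F$. If the result is singular, \Return ``none found''.
\State Compute $f_\emptyset$ from $\det Y$. If $[t^K]f_\emptyset=0$, \Return ``none found''.
\State $S\gets\emptyset$.
\For{$\lfloor\log_2m\rfloor+1$ rounds}
  \State Compute the set $A$ of pairs $j\notin S$ for which $S\cup\{j\}$ passes, by Algorithm~\ref{alg:all}.
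  \If{$A\ne\emptyset$}
    \State Draw $q$ pairs from $A$, uniformly and independently, and remove repetitions.
    \State Cut the sample into $\lceil q/n\rceil$ or fewer lists of at most $n$ pairs each.
    \For{each of these lists $L$}
      \State Update $S$ and $f_S$ by running Algorithm~\ref{alg:scan} on $S$ followed by $L$.
    \EndFor
  \EndIf
\EndFor
\State \Return $S$ if $|S|=n/2$, and ``none found'' otherwise.
\end{algorithmic}
\end{algorithm}

The set $S$ is kept in order of acceptance. Each call of Algorithm~\ref{alg:scan} therefore accepts the old members of $S$ again before it reaches $L$.

We first analyze the \emph{ideal run}. It starts at Line~4, with $\emptyset$ extendable, and uses ``is extendable'' in place of ``passes'' in every test. It does not depend on $\xi$.

\begin{lemma}\label{lem:ideal}
With probability at least $7/8$, the ideal run ends with $|S|=n/2$.
\end{lemma}

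\begin{proof}
For an extendable set $S$, let $A(S)$ be the set of $j\notin S$ for which $S\cup\{j\}$ is extendable. Subsets of extendable sets are extendable, so $S\subseteq S'$ implies $A(S')\subseteq A(S)$.

Consider a round that starts with $S$, where $A(S)\ne\emptyset$. Call an extendable set $S'\supseteq S$ \emph{bad} if $|A(S')|>|A(S)|/2$. For a fixed bad set $S'$, the sample misses $A(S')$ with probability less than $2^{-q}$. There are at most $(m+1)^{n/2}$ sets of at most $n/2$ pairs. So, except with probability
\[
(m+1)^{n/2}\,2^{-q}\le(m+1)^{-5},
\]
the sample meets $A(S')$ for every bad $S'$.

Now let $S'$ be the set at the end of the round. Each sampled pair was either accepted, or rejected against a subset of $S'$. In both cases it lies outside $A(S')$. Hence $S'$ is not bad, except with the probability above.

There are at most $m$ rounds, and $m(m+1)^{-5}\le1/8$. So with probability at least $7/8$, every round halves $|A(S)|$, and $A(S)$ is empty at the end. An extendable set with $A(S)=\emptyset$ has $n/2$ members.
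\end{proof}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in
\[
\Ot(\kappa+Wn^\omega)\ \le\ \Ot\bigl(\min\{\sigma,\,mn^{\omega-1}\}+Wn^\omega\bigr)
\]
time. Any set that it returns is a parity base of weight $K$. If such a base exists, it returns one with probability at least $3/4$. A parity base of minimum or maximum weight can be found with the same time and probability.
\end{theorem}

\begin{proof}
The set $S$ always passes, so it is extendable. An extendable set of $n/2$ pairs is a parity base of weight $K$.

Suppose that such a base exists, and fix the random choices used for sampling. Every set tested by the ideal run consists of an initial segment of its final list $S$ and one more pair. Together with $\emptyset$, there are at most $(n/2+1)m+1$ such sets. If a set $T$ is not extendable, it never passes. If it is, the Schwartz--Zippel lemma shows that $\gamma_T(\xi)=0$ with probability at most $n/(2|\F|)$. So all extendable sets among them pass, except with probability $n^2m/|\F|\le1/16$.

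In that event $\det Y=f_\emptyset^2$ is nonzero and has degree at most $nW$, so Line~2 stops with probability at most $nW/|\F|\le1/16$. If it does not stop, Theorems~\ref{thm:scan} and~\ref{thm:all} show, by induction on the tests, that the algorithm follows the ideal run. With Lemma~\ref{lem:ideal}, the total failure probability is at most $1/4$.

For a minimum or maximum weight base, take $K$ in Line~3 to be the least or greatest exponent in $f_\emptyset$. Every exponent in $f_\emptyset$ is the weight of a parity base. So this choice is the optimum whenever $\emptyset$ passes for the optimum, and that event is included in the analysis above.

It remains to bound the time. We assemble $Y$ in $O(\kappa+Wn^\omega)$ time by the method of Theorem~\ref{thm:all}: sparse pairs are added entry by entry, and the others by matrix products, one weight at a time. Line~2 takes $\Ot(Wn^\omega)$ time, and so does the determinant, by Theorem~\ref{thm:det}.

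Write $\det Y=\alpha t^{2e}g$ with $\alpha\in\F$ and $g(0)=1$. Up to a constant, $f_\emptyset$ is $t^e$ times the square root of $g$ with constant term $1$. In odd characteristic, Newton iteration finds this root in $\Ot(nW)$ time. In characteristic $2$, its coefficient of $t^i$ is the square root of $[t^{2i}]g$, which is found by raising to the power $|\F|/2$.

Finally, there are $O(\log m)$ rounds. Each makes one call of Algorithm~\ref{alg:all} and $O(\log m)$ calls of Algorithm~\ref{alg:scan}.
\end{proof}

Repeating the algorithm $O(\log(1/\delta))$ times, and keeping the best answer, lowers the failure probability to $\delta$. The restriction to bases is not essential.

\begin{corollary}\label{cor:sets}
An independent set of pairs of minimum, maximum or prescribed weight can be found in $\Ot(\kappa+Wn^\omega)$ time. This holds both when its cardinality $k$ is prescribed and when it is unrestricted.
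\end{corollary}

\begin{proof}
For cardinality $k$, add $n-2k$ coordinates with unit vectors $g_i$, and add all pairs $(e_u,g_i)$ with weight $0$. A parity base contains exactly one pair for each $g_i$, and hence exactly $k$ old pairs. Conversely, any $k$ independent old pairs are completed to a basis of $\F^n$ by $n-2k$ unit vectors $e_u$, which we pair with distinct $g_i$.

For unrestricted cardinality, add a coordinate if $n$ is odd, and add all pairs $(e_u,e_v)$ with weight $0$. The independent sets of old pairs are then exactly the old parts of parity bases. In both cases the dimension is $O(n)$ and the new value of $\kappa$ is $O(\kappa+n^2)$.
\end{proof}

\begin{corollary}\label{cor:apps}
Let weights lie in $\{0,\dots,W\}$. For each problem below, a solution of minimum, maximum or prescribed weight can be found with high probability in the stated time.
\begin{enumerate}
\item Perfect matching in a simple graph on $n$ vertices: $\Ot(Wn^\omega)$. In particular, an exact matching can be constructed in $\Ot(n^\omega)$ time.
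\item Graphic matroid parity, that is, choosing among $m$ pairs of edges on $n$ vertices so that the chosen edges form a forest, or a spanning tree: $\Ot(m+Wn^\omega)$.
\item Common independent sets, or common bases, of the columns of two $n\times m$ matrices: $\Ot(mn^{\omega-1}+Wn^\omega)$. If one matrix has $O(1)$ nonzero entries per column, the first term can be replaced by the number of nonzero entries in the input.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first problem, represent the edge $uv$ by the pair $(e_u,e_v)$, so that $\kappa\le n^2$. For exact matching, give red edges weight $1$ and blue edges weight $0$. For the second, represent $uv$ by the vector $e_u-e_v$, so that $\kappa\le4m$. For the third, let $a_j$ and $a'_j$ be the $j$-th columns and use the pair $(a_j\oplus0,\ 0\oplus a'_j)$. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:sets}.
\end{proof}

\section{A $\rho$-sensitive algorithm for unweighted matroid parity}\label{sec:rank}

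Let $\rho$ be the largest size of an independent set of pairs. A rank profile computation reduces the dimension from $n$ to $2\rho$ and preserves sparsity. The resulting bound has the same form as Theorem~\ref{thm:profile}.

\begin{algorithm}[ht]
\caption{Finding a largest independent set of pairs}\label{alg:rank}
\begin{algorithmic}[1]
\State For random $\xi\in\F^m$, assemble the sparse matrix $Y_1=\sum_j\xi_j(b_jc_j\T-c_jb_j\T)$.
\State Compute the row rank profile $P$ of $Y_1$ by Theorem~\ref{thm:profile}.
\State Restrict all vectors to the coordinates in $P$, and drop the pairs that now contain a zero vector.
\State \Return the output of Algorithm~\ref{alg:main} on this instance, with all weights and $K$ equal to $0$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:rank}
With probability at least $1/4$, Algorithm~\ref{alg:rank} returns an independent set of $\rho$ pairs within $\Ot(\sigma+\rho^\omega)$ time.
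\end{theorem}

\begin{proof}
For a set $P$ of coordinates, $Y_1[P,P]$ is the matrix of Theorem~\ref{thm:lovasz} for the instance restricted to $P$. If it is nonsingular, that instance has a parity base, and this base is independent in the original instance. When $P$ indexes a row basis of an alternating matrix, it also indexes a column basis, so $Y_1[P,P]$ is nonsingular. Hence the rank of $Y_1$ is at most $2\rho$.

Conversely, let $J$ be an independent set of $\rho$ pairs, and let $P^*$ index $2\rho$ independent rows of $V_J$. Then $\Pf Y_1[P^*,P^*]$ is a nonzero polynomial of degree $\rho$ in $\xi$. So the rank is $2\rho$ with probability at least $7/8$. If Lines~2 and~4 also succeed, the output is an independent set of $\rho$ pairs. All this happens with probability at least $\frac78\cdot\frac12\cdot\frac34>\frac14$.

Line~1 takes $\Ot(\sigma)$ time, and $\nnz(Y_1)\le2\sigma$. Line~2 takes $\Ot(\sigma+\rho^\omega)$ time. So does Line~4, since the restricted instance has dimension $2\rho$ and restriction does not increase $\sigma$.
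\end{proof}

\section{Runtime comparison}\label{sec:compare}

We ignore polylogarithmic factors in this section.

\paragraph{Comparison with Cheung, Lau and Leung's algorithm}
Their bound for weighted parity is $\Ot(Wmn^\omega)$~\cite{CLL}. Algorithm~\ref{alg:main} improves it by a factor of order at least $\min\{m,Wn\}\geq n/2$ on every input. When $\sigma=O(Wn^\omega)$, the factor is $m$.

\paragraph{Comparison with Iwata and Kobayashi's algorithm}
Their $O(mn^3)$ algorithm~\cite{IK} is deterministic and does not depend on $W$, so it remains the better choice for very large weights. Algorithm~\ref{alg:main} is faster when $W$ is below $mn^{3-\omega}$. It also handles prescribed weights.

\paragraph{Comparison with algorithms for weighted matroid intersection}
The algebraic algorithms of Harvey~\cite{Harvey07} and of Huang, Kakimura and Kamiyama~\cite{HKK} take about $Wmn^{\omega-1}$ time. In Corollary~\ref{cor:apps}, $W$ and $m$ occur in separate terms. This saves a factor of $\min\{W,m/n\}$ even on dense inputs.

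\paragraph{Comparison with algorithms for matching}
For minimum weight perfect matching, we recover the $\Ot(Wn^\omega)$ bound of \cite{CGS}, without blossoms or dual variables. For a prescribed weight, we save the factor of $n$ lost in self-reduction. An exact matching can thus be constructed in the time that \cite{SY} needs to decide its existence.

\paragraph{Comparison with algorithms for the unweighted problem}
Cheung, Kwok and Lau~\cite{CKL} obtain a bound equal to the input size plus $m\rho^{\omega-1}$. Algorithm~\ref{alg:rank} replaces the second term by $\rho^\omega$ whenever one vector of each pair has $O(1)$ nonzero entries. For graphic matroid parity, the earlier bounds include $\Ot(mn)$~\cite{GS85} and $O(n^4)$~\cite{CLL}. Our $\Ot(m+n^\omega)$ bound is better once $m$ exceeds $n^{\omega-1}$, and it is nearly linear once $m\ge n^\omega$.

\section{Discussion}

We have shown that a parity base of optimal or prescribed weight can be constructed as fast as the determinant method detects it, up to logarithmic factors. As in \cite{DNR}, the long list of candidates contributes only through its sparsity, and the dense algebra takes place in the dimension of the solution. Two things substitute for the matroid structure used there. Sampling limits the greedy algorithm to $\Ot(n)$ candidates, and tableaux let it carry polynomials of degree $O(nW)$ through the recursion at the cost of $\Ot(W)$ matrix products.

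Three questions remain. First, when both vectors of many pairs are dense, $\kappa$ exceeds the input size. We do not know whether input size plus $Wn^\omega$ is achievable in that case, even for unweighted matroid intersection. Second, our algorithms are Monte Carlo: a returned base is always valid, but its optimality and the answer ``none found'' come without a certificate. Third, the dependence on $W$ is linear. For prescribed weights, a dependence polynomial in $\log W$ would imply $\mathrm{NP}\subseteq\mathrm{BPP}$, as the problem contains subset sum. For minimum weight, it would be interesting to improve on $O(mn^3)$ for all $W$.

\begin{thebibliography}{99}
\small
\bibitem{ABZ} A. Amanov, M. van den Berg, J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
\bibitem{BCS} P. B\"urgisser, M. Clausen, M. A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
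\bibitem{CGM} P. M. Camerini, G. Galbiati, F. Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. \emph{J. Algorithms} 13, 1992.
\bibitem{CK} D. G. Cantor, E. Kaltofen. On fast multiplication of polynomials over arbitrary algebras. \emph{Acta Informatica} 28, 1991.
\bibitem{CKL} H. Y. Cheung, T. C. Kwok, L. C. Lau. Fast matrix rank algorithms and applications. \emph{J. ACM} 60, 2013.
\bibitem{CLL} H. Y. Cheung, L. C. Lau, K. M. Leung. Algebraic algorithms for linear matroid parity problems. \emph{ACM Trans. Algorithms} 10, 2014.
\bibitem{Clarkson} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM} 42, 1995.
\bibitem{CGS} M. Cygan, H. N. Gabow, P. Sankowski. Algorithmic applications of Baur--Strassen's theorem: shortest cycles, diameter, and matchings. \emph{J. ACM} 62, 2015.
\bibitem{DNR} A. Dhar, V. Natarajan, A. Rathod. Fast algorithms for minimum homology basis. arXiv:2109.04567.
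\bibitem{GS85} H. N. Gabow, M. Stallmann. Efficient algorithms for graphic matroid intersection and parity. \emph{ICALP}, 1985.
\bibitem{GS86} H. N. Gabow, M. Stallmann. An augmenting path algorithm for linear matroid parity. \emph{Combinatorica} 6, 1986.
\bibitem{Harvey07} N. J. A. Harvey. An algebraic algorithm for weighted linear matroid intersection. \emph{SODA}, 2007.
\bibitem{Harvey09} N. J. A. Harvey. Algebraic algorithms for matching and matroid problems. \emph{SIAM J. Comput.} 39, 2009.
\bibitem{HKK} C.-C. Huang, N. Kakimura, N. Kamiyama. Exact and approximation algorithms for weighted matroid intersection. \emph{Math. Program.} 177, 2019.
\bibitem{IK} S. Iwata, Y. Kobayashi. A weighted linear matroid parity algorithm. \emph{SIAM J. Comput.} 51, 2022.
\bibitem{JV} C.-P. Jeannerod, G. Villard. Essentially optimal computation of the inverse of generic polynomial matrices. \emph{J. Complexity} 21, 2005.
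\bibitem{KMVV} R. Kumar, B. Moseley, S. Vassilvitskii, A. Vattani. Fast greedy algorithms in MapReduce and streaming. \emph{ACM Trans. Parallel Comput.} 2, 2015.
\bibitem{LNZ} G. Labahn, V. Neiger, W. Zhou. Fast, deterministic computation of the Hermite normal form and determinant of a polynomial matrix. \emph{J. Complexity} 42, 2017.
\bibitem{Lovasz79} L. Lov\'asz. On determinants, matchings, and random algorithms. \emph{FCT}, 1979.
\bibitem{Lovasz80} L. Lov\'asz. Matroid matching and some applications. \emph{J. Combin. Theory Ser. B} 28, 1980.
\bibitem{MS} M. Mucha, P. Sankowski. Maximum matchings via Gaussian elimination. \emph{FOCS}, 2004.
\bibitem{MVV} K. Mulmuley, U. V. Vazirani, V. V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7, 1987.
\bibitem{OpenAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.
\bibitem{PY} C. H. Papadimitriou, M. Yannakakis. The complexity of restricted spanning tree problems. \emph{J. ACM} 29, 1982.
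\bibitem{RV} M. O. Rabin, V. V. Vazirani. Maximum matchings in general graphs through randomization. \emph{J. Algorithms} 10, 1989.
\bibitem{SY} R. Sato, Y. Yamaguchi. Exact matching in matrix multiplication time. arXiv preprint, 2025.
\bibitem{SYang} A. Storjohann, S. Yang. A relaxed algorithm for online matrix inversion. \emph{ISSAC}, 2015.
\bibitem{Terao} T. Terao. Faster approximate linear matroid intersection. arXiv:2604.11725, 2026.
\bibitem{ZLS12} W. Zhou, G. Labahn, A. Storjohann. Computing minimal nullspace bases. \emph{ISSAC}, 2012.
\bibitem{ZLS15} W. Zhou, G. Labahn, A. Storjohann. A deterministic algorithm for inverting a polynomial matrix. \emph{J. Complexity} 31, 2015.
\end{thebibliography}

\end{document}
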